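\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\DD}{\mathbb D}
\newcommand{\bA}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\pD}{{}^{\mathrm p}\mathbf D}
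\newcommand{\Dcoh}{\mathbf D^b_{\mathrm{coh}}}
\newcommand{\Dqc}{\mathbf D^b_{\mathrm{qc}}}
\newcommand{\Lot}{\otimes^{\mathrm L}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\logdim}{logdim}

\title{Holonomic and perverse modules over Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
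We attach a perverse t-structure to every coherent Lie algebroid on a separated scheme of finite type in characteristic zero, and compute the lowest perverse degree of the dual of every coherent complex. In particular, the dual of a module is perverse if and only if the module is holonomic on every formal leaf, if and only if its derived fibres have finite-dimensional cohomology. The scheme may be singular, the algebroid need not be locally free, and the leaves need not be algebraic or finite in number. This extends and corrects the duality theorem of Koppensteiner and Talpo for logarithmic D-modules: their holonomic modules are exactly the modules with perverse dual that are Fuchsian along the boundary. We also identify the Gabber and Sato--Kashiwara filtrations of an arbitrary coherent module.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

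A Lie algebroid on a scheme $X$ is a coherent sheaf $\cL$ with a Lie bracket and an action on $\cO_X$ by derivations. Its enveloping algebra $\cD$ is a sheaf of differential operators along the leaves of $\cL$. The vector fields tangent to a divisor, to the fibres of a morphism, or to a singular foliation form Lie algebroids. So does the tangent sheaf of a log scheme, and in that case $\cD$-modules are logarithmic D-modules.

For the tangent sheaf of a smooth variety, holonomicity can be recognized in three ways. The characteristic variety has minimal dimension, the dual lies in a single degree, or the derived fibres are finite-dimensional \cite[Sections~2.6 and~3.3]{HTT}. For other algebroids the dual of a small module spreads over several degrees. When $\cL=0$, the duals of coherent sheaves form the heart of a perverse t-structure \cite{Ka04,YZ05}. Fiorot and Monteiro Fernandes \cite{FM} studied the corresponding t-structure for relative holonomic modules on a product.

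Koppensteiner and Talpo \cite{KT} considered smooth idealized log schemes. They define holonomicity by the logarithmic dimension of the characteristic variety, and construct a log perverse t-structure. Their main result \cite[Theorem~4.6]{KT} states that a coherent module is holonomic if and only if its dual is log perverse. Koppensteiner \cite{Ko} went on to compute the dualizing complex and to study direct images and the de Rham functor.

\subsection*{Holonomic modules along the leaves}

In this paper we prove a duality theorem for all Lie algebroids and all coherent modules. An example shows that the characteristic variety of the module alone cannot give the answer, even on the log line.

Let $\cD=\kk\langle z,\theta\rangle$ with $\theta=z\frac{\partial}{\partial z}$, and let $\cF=\cD/\cD(z\theta+1)$ be the module generated by $e^{1/z}$. Its characteristic variety contains the fibre over the origin, so $\cF$ is not holonomic in the sense of \cite{KT}. But $z$ acts bijectively on $\cF$ and on its dual, and the dual is log perverse (Example~\ref{ex:irregular}). Hence one implication of \cite[Theorem~4.6]{KT} fails as stated. Duality sees the restriction of $\cF$ to the origin, and this restriction is zero.

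We therefore measure all quotients of $\cF$. For a point $x\in X$, not necessarily closed, set
\[
 s(x)=\dim\overline{\{x\}}+\operatorname{rank}\bigl(\cL\otimes\kappa(x)\to(\fm_x/\fm_x^2)^\vee\bigr).
\]
This is the dimension swept out by the leaves through $\overline{\{x\}}$. On a smooth log scheme it is the dimension of the stratum containing $x$. For commuting derivations, an equivalent invariant appears in Goodearl's formula for the global dimension of $\cD$ \cite{Go}. Write $s(\cN)$ for the maximum of $s$ on the support of $\cN$. Every nonzero coherent module satisfies the Bernstein inequality $\dim\Ch(\cN)\ge s(\cN)$, and we define the \emph{defect}
\[
 \delta(\cF)=\max\bigl\{\dim\Ch(\cN)-s(\cN):\cN\text{ a nonzero coherent quotient of }\cF\bigr\}.
\]

Let $\DD$ be the rigid duality of Yekutieli and Zhang, which is the duality of \cite{KT} up to a shift and a change of side. Consider the t-structure with perversity $-s$. Our main result (Theorem~\ref{thm:main}) is that for every bounded coherent complex $\cF$,
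\[
 \DD\cF\in\pD^{\ge m}\quad\Longleftrightarrow\quad\delta(H^j\cF)\le -m-j\ \text{ for all }j,
\]
that the dual of a module lies in $\pD^{\le0}$, and that duality preserves the defect. For a coherent module $\cF$ the following conditions are then equivalent (Proposition~\ref{prop:holonomic} and Theorem~\ref{thm:holonomic}):
\begin{itemize}
\item $\DD\cF$ is perverse;
\item every nonzero quotient of $\cF$ attains equality in the Bernstein inequality;
\item the restriction of $\cF$ to every formal leaf is holonomic;
\item all the spaces $\Tor_j^{\cO_{X,x}}(\kappa(x),\cF_x)$ are finite-dimensional.
\end{itemize}
We call these modules \emph{leafwise holonomic}. No assumption is made on the singularities of $X$, on $\cL$, or on the leaves. The statement does not extend to differential algebras with generators of higher order (Remark~\ref{rem:scope}).

Two further results complete the comparison with \cite{KT}. The Gabber filtration by defect equals the Sato--Kashiwara filtration for every coherent module (Theorem~\ref{thm:filtrations}). This corrects \cite[Theorem~5.8]{KT} and removes its hypothesis that the perverse cohomology of the dual be coherent. Secondly, a logarithmic D-module is holonomic in the sense of \cite{KT} if and only if its dual is log perverse and all residues vanish on its characteristic variety (Theorem~\ref{thm:log}).

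The main difficulty is that a leaf may be Zariski dense. There is then no stratification on which to induct, and the leaves exist only in the completed local rings, whereas the duality is defined on $X$. We pass between the two by means of modules supported at a single point of a local scheme, which are unchanged by completion.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} collects facts about Lie algebroids and duality. In Section~\ref{sec:leaves} we restrict modules to formal leaves and compute the defect from these restrictions. The duality theorem is proved in Section~\ref{sec:perverse}, and the two filtrations are compared in Section~\ref{sec:filtrations}. Section~\ref{sec:log} returns to logarithmic D-modules.

\subsection*{Notations and assumptions}

Throughout, $X$ is a separated scheme of finite type over an algebraically closed field $\kk$ of characteristic zero. Points need not be closed, and $\bar x$ is the closure of $x$. The dimension of the empty set and the maximum of the empty set are $-\infty$. Derived functors are marked as such. We write proofs for left modules. They apply equally to right modules, and we use the results on both sides.

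\section{Preliminaries}\label{sec:prelim}

\subsection{Lie algebroids}

A \emph{Lie algebroid} on $X$ is a coherent $\cO_X$-module $\cL$ with a $\kk$-linear Lie bracket and an $\cO_X$-linear Lie homomorphism to the sheaf of $\kk$-derivations of $\cO_X$, such that $[e,ge']=g[e,e']+e(g)e'$. Its enveloping algebra $\cD=U(\cL)$ is filtered by order. There is a surjection $\Sym\cL\to\gr\cD$, which is bijective if $\cL$ is locally free \cite{Ri}. We use the same notions for a finitely generated Lie algebroid over any noetherian $\kk$-algebra.

A coherent $\cD$-module $\cF$ has a characteristic variety $\Ch(\cF)\subseteq\Spec\Sym\cL$, the support of $\gr\cF$ for a good filtration. It is conic, it projects onto $\supp\cF$, and it takes short exact sequences to unions. We set $\dim\cF=\dim\Ch(\cF)$.

\begin{Def}
For $x\in X$ let $t(x)$ be the rank of the pairing $(\cL\otimes\kappa(x))\times\fm_x/\fm_x^2\to\kappa(x)$ given by $(e,f)\mapsto e(f)$. Set $s(x)=\dim\bar x+t(x)$ and $s(\cF)=\max\{s(x):x\in\supp\cF\}$.
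\end{Def}

\begin{Lem}\label{lem:monotone}
If $y\in\bar x$, then $s(y)\le s(x)$.
\end{Lem}

\begin{proof}
We may assume that $X$ is closed in $\bA^N$ and that $y$ has codimension one in $\bar x$. Identify a derivation with its values on the coordinates. Then $s(x)$ is the dimension of the subspace of $\kappa(x)^N$ spanned by $\cL$ and $\Der_\kk(\kappa(x))$. Let $V$ be the local ring of the normalization of $\bar x$ at a point over $y$, with residue field $\kappa'$. The submodule of $V^N$ generated by $\cL$ and $\Der_\kk(V)$ is free of rank $s(x)$. Since $V$ is essentially smooth, every derivation of $\kappa'$ lifts to $V$. Since $\kappa'$ is finite over $\kappa(y)$, the image of this submodule in $\kappa'^N$ has dimension at least $s(y)$.
\end{proof}

We call a $\cD_x$-module \emph{torsion} if each element is killed by a power of $\fm_x$. Its socle is the subspace killed by $\fm_x$. The characteristic variety of a finitely generated torsion module $N$ is a cone over $\kappa(x)$, and we set
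\[
 \epsilon(N)=\dim\Ch(N)-t(x).
\]
If $x$ is a generic point of the support of a coherent module $\cN$, then
\begin{equation}\label{eq:generic}
 \dim\cN|_U=s(x)+\epsilon(\cN_x)
\end{equation}
for all sufficiently small neighbourhoods $U$ of $x$. The next lemma is the computation behind Kashiwara's equivalence.

\begin{Lem}\label{lem:socle}
Let $N$ be a finitely generated torsion $\cD_x$-module with a good filtration $N_\bullet$. If $N_0$ contains $m$ linearly independent elements of the socle, then $\length N_a\ge m\binom{a+t(x)}{a}$ for all $a\ge0$.
\end{Lem}

\begin{proof}
Call these elements $u_1,\dots,u_m$. Choose $f_j\in\fm_x$ and $e_i\in\cL_x$ with $e_i(f_j)=\delta_{ij}$ for $1\le i,j\le t(x)$. If $|\beta|\le|\alpha|$, then $f^\alpha e^\beta u_l$ equals $\pm\alpha!\,u_l$ for $\beta=\alpha$ and is zero otherwise. List the elements $e^\alpha u_l$ with $|\alpha|\le a$ by increasing $|\alpha|$. Applying $f^\alpha$ shows that none lies in the $\cO_{X,x}$-span of its predecessors.
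\end{proof}

Thus $\epsilon(N)\ge0$ for $N\ne0$. Together with \eqref{eq:generic} and Lemma~\ref{lem:monotone} this gives the following.

\begin{Cor}[Bernstein inequality]\label{cor:bernstein}
Every coherent $\cD$-module satisfies $\dim\cF\ge s(\cF)$.\qed
\end{Cor}

\subsection{Stable ideals}

Let $L$ be a finitely generated Lie algebroid over a noetherian $\kk$-algebra $R$, let $A=U(L)$, and let $I\subseteq R$ be an $L$-stable ideal. Then $IA=AI$. A module is \emph{$I$-torsion} if each element is killed by a power of $I$.

\begin{Lem}\label{lem:AR}
Let $M$ be a finitely generated $A$-module.
\begin{enumerate}
\item For a submodule $M'$ and $b\ge0$, one has $M'\cap I^aM\subseteq I^bM'$ for $a\gg0$.
\item $\Ch(M/I^aM)=\Ch(M/IM)$ for $a\ge1$. The assignment $M\mapsto\Ch(M/IM)$ takes short exact sequences to unions.
\item The injective hull of an $I$-torsion module is $I$-torsion. If $C\in\bD^+(A)$ has $I$-torsion cohomology, then $\Ext^j_A(M,C)=\varinjlim_a\Ext^j_A(M/I^aM,C)$.
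\end{enumerate}
\end{Lem}

\begin{proof}
The Rees ring $\bigoplus I^aA$ is a quotient of the enveloping algebra of a finitely generated Lie algebroid over $\bigoplus I^a$. Hence it is noetherian, and (i) is the usual Artin--Rees lemma.

If $M_\bullet$ is a good filtration, the images of the $I^aM_\bullet$ filter $I^aM/I^{a+1}M$, and the associated graded module is a quotient of $I^a\otimes_R\gr(M/IM)$. This gives the first part of (ii). By (i), $M'/IM'$ is a subquotient of some $M/I^aM$, which gives the second.

Let $M$ be a finitely generated submodule of the injective hull of an $I$-torsion module $T$. By (i), $T\cap I^aM=0$ for $a\gg0$, so $I^aM=0$. It follows that $C$ has a resolution by $I$-torsion injectives, and (iii) follows.
\end{proof}

\begin{Lem}\label{lem:tor}
Let $M$ be a finitely generated $A$-module and $E=R/I^b$. Then $\Tor_j^R(E,M)$ and $\Ext^j_R(E,M)$ are naturally finitely generated $A$-modules, and their characteristic varieties lie in $\Ch(M/IM)$.
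\end{Lem}

\begin{proof}
Resolve $E$ by a complex $Q$ of finite free $R$-modules. The action of $e\in L$ on $E$ lifts to a chain map $\tilde e$ of $Q$ satisfying the Leibniz rule, uniquely up to an $R$-linear homotopy. By this uniqueness, the operators $\tilde e\otimes1+1\otimes e$ on $Q\otimes_RM$ make the homology an $A$-module, functorially in $E$ and $M$.

A good filtration of $M$ filters $Q\otimes_RM$, and these operators act on the graded complex by the symbols of the $e$. So $\gr\Tor_j(E,M)$ is a subquotient of $\Tor_j(E,\gr M)$. Hence $\Tor_j(E,M)$ is finitely generated, with characteristic variety in $\Ch(M)$.

The same argument, applied to $Q\otimes_R\bigoplus I^aM$, shows that $\bigoplus_a\Tor_j(E,I^aM)$ is finitely generated under the action of $\bigoplus I^a$ and $L$. Therefore, for large $a$, the image of $\Tor_j(E,I^aM)$ in $\Tor_j(E,M)$ lies in $I^b\Tor_j(E,M)=0$. So $\Tor_j(E,M)$ embeds in $\Tor_j(E,M/I^aM)$, and Lemma~\ref{lem:AR}(ii) applies. The proof for $\Ext$ is identical, using $\Hom_R(Q,M)$.
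\end{proof}

We compute local cohomology by \v Cech complexes, which are complexes of $A$-modules. The isomorphism
\begin{equation}\label{eq:localcoh}
 H^j_I(M)\cong\varinjlim\nolimits_b\Ext^j_R(R/I^b,M)
\end{equation}
is $A$-linear. Indeed, the Ore extension $R[e]$ is flat over $R$, so $H^\bullet_I$ is a universal $\delta$-functor on $R[e]$-modules, and the two actions of $e$ agree on $H^0_I$.

\subsection{Duality}

We use the following results of Yekutieli and Zhang. The sheaf $\cD$ has a rigid dualizing complex $\cR$ \cite[Theorem~0.3]{YZ06}. Write $\DD$ for the derived sheaf Hom into $\cR$, on either side.
\begin{enumerate}[label=(D\arabic*)]
\item The two functors $\DD$ are inverse anti-equivalences between $\Dcoh(\cD)$ and $\Dcoh(\cD^\op)$. They commute with restriction to open sets, and so preserve supports.
\item For a coherent module $\cF$ one has $H^j(\DD\cF)=0$ for $j<-\dim\cF$, and $\dim H^j(\DD\cF)\le-j$ for all $j$. See \cite[Theorem~8.1]{YZ05} and \cite[Section~2.3]{KT}.
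\item If $X=\Spec R$ and $A=\Gamma(X,\cD)$, then $\cR$ is given by a bounded complex of $A$-bimodules whose cohomology modules are differential $R$-bimodules \cite[Theorem~0.4]{YZ05}. Hence $A_y\otimes_A\cR\cong\cR\otimes_AA_y$ in the derived category of $A$-bimodules, for every $y\in X$.
\end{enumerate}
By passing to the limit over the neighbourhoods of $x$, (D1) gives a duality for finitely generated modules over the stalk $\cD_x$.

We also need the duality for regular filtered rings. Let $B$ have an exhaustive nonnegative filtration such that $\gr B$ is commutative, noetherian and regular of finite dimension. Then $B$ has finite global dimension. For a finitely generated module $M$ and suitable good filtrations, $\gr\Ext^j_B(M,B)$ is a subquotient of $\Ext^j_{\gr B}(\gr M,\gr B)$ \cite[Section~D.2]{HTT}. Write $M^*=\RHom_B(M,B)$ and $\codim M=\codim\Ch(M)$. Part (ii) below is the Gabber--Kashiwara purity theorem.

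\begin{Lem}\label{lem:regular}
Let $M$ be a finitely generated $B$-module.
\begin{enumerate}
\item $H^j(M^*)=0$ for $j<\codim M$. For every $j$, $\Ch(H^j(M^*))$ lies in $\Ch(M)$ and has codimension at least $j$.
\item If $M'$ is the largest submodule of codimension at least $c$, then $\Ch(M/M')$ is the union of the components of $\Ch(M)$ of codimension less than $c$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from the commutative case. For (ii) it suffices to show that if $M'=0$, then no component $W$ of $\Ch(M)$ has codimension at least $c$. By (i) the map $H^0((\tau_{\ge c}M^*)^*)\to M$ is zero. So $M$ embeds in $H^0((\tau_{<c}M^*)^*)$, and $\Ch(M)$ is covered by the $\Ch(H^j(M^*))$ with $j<c$. But $\Ext^j_{\gr B}(\gr M,\gr B)$ vanishes at the generic point of $W$ for $j<\codim W$.
\end{proof}

\section{Restriction to formal leaves}\label{sec:leaves}

\subsection{Formal leaves}\label{sec:setup}

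Fix $x\in X$ and an affine neighbourhood $\Spec R$. Let $L$ and $A$ be the sections of $\cL$ and $\cD$ over it, and set $t=t(x)$ and $\kappa=\kappa(x)$. Let $(\hat R,\fm)$ be the completion of $\cO_{X,x}$. Then $\hat L=\hat R\otimes_RL$ is a Lie algebroid, and we set $\hat A=U(\hat L)$.

The map $\hat R\otimes_RA\to\hat A$ is a filtered isomorphism: its source is a left $\hat A$-module, and the action on $1\otimes1$ gives the inverse. Comparing associated graded rings, we also get $A\otimes_R\hat R\cong\hat A$. So $\hat A$ is flat over $A$ on both sides. For a coherent module $\cF$ we write $\hat F=\hat R\otimes_{\cO_{X,x}}\cF_x$. Torsion $\cD_x$-modules are the same as $\fm$-torsion $\hat A$-modules.

Let $I$ be the largest proper $\hat L$-stable ideal of $\hat R$, and put
\[
 \bar R=\hat R/I,\qquad\bar L=\hat L/I\hat L,\qquad\bar A=\hat A/I\hat A=U(\bar L).
\]
We call $\Lambda=\Spec\bar R$ the \emph{formal leaf} of $x$. If $x$ is not closed, it should be thought of as the union of the leaves through $\bar x$. Its structure is given by a standard argument that goes back to Zariski.

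\begin{Lem}\label{lem:leaf}
There is an isomorphism $\bar R\cong\kappa[[f_1,\dots,f_t]]$, and $\bar L$ is a free $\bar R$-module containing commuting elements $e_i$ that act as $\partial/\partial f_i$.
\end{Lem}

\begin{proof}
We use only that $\bar R$ is complete and has no nonzero proper stable ideal, and induct on the rank $t$ of the pairing. If $t=0$, the maximal ideal is stable and $\bar R$ is a field. Otherwise choose $e\in\bar L$ and $f\in\fm$ with $e(f)=1$.

Let $E$ be a finite $\bar R$-module with an additive operator $\nabla$ such that $\nabla(gu)=e(g)u+g\nabla u$. Taylor's formula gives $E=E_0[[f]]$ with $E_0=\ker\nabla$, the projection to $E_0$ being $u\mapsto\sum_a(-f)^a\nabla^au/a!$. Apply this to $(\bar R,e)$ and to $\{e'\in\bar L:e'(f)=0\}$ with the operator $[e,-]$. We obtain $\bar R=R_0[[f]]$ and $\bar L=\bar Re\oplus L_0[[f]]$. Here $L_0$ is a Lie algebroid over $R_0$ whose pairing has rank $t-1$. A stable ideal of $R_0$ generates a stable ideal of $\bar R$, so the induction hypothesis applies.
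\end{proof}

Thus $\gr\bar A=\bar R[\xi_1,\dots,\xi_n]$, where $n$ is the rank of $\bar L$, and Lemma~\ref{lem:regular} applies to $\bar A$. For a finitely generated $I$-torsion $\hat A$-module $M$ we set $\epsilon(M)=\dim\Ch(M)-t$, extending the earlier definition. If $M$ is an $\bar A$-module, then $\epsilon(M)=n-\codim M$, and we call $M$ \emph{holonomic} if $\epsilon(M)\le0$.

\begin{Def}
The \emph{restriction} of a coherent module $\cF$ to $\Lambda$ is $F_\Lambda=\hat F/I\hat F$. The \emph{defect at $x$} is $\delta_x(\cF)=\epsilon(F_\Lambda)$.
\end{Def}

Let $W\subseteq\Lambda\times\bA^n$ be closed, conic and irreducible. Let $z\in\Lambda$ be the image of its generic point and $y\in X$ the image of $z$. Then
\begin{equation}\label{eq:height}
 \dim W-t=\dim W_z-\hgt z\le\dim W_z-t(y).
\end{equation}
The equality is the dimension formula. For the inequality, choose $t(y)$ elements $f_j\in\fm_y$ and $e_i\in\cL_y$ with $e_i(f_j)=\delta_{ij}$. The $e_i$ act on the regular local ring $\bar R_z$, so the $f_j$ are linearly independent in $\fm_z/\fm_z^2$.

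\subsection{Localization and local cohomology}

Let $\fn$ be the homogeneous maximal ideal of $\gr\bar A$. If $M$ is an $\bar A$-module with $\dim\Ch(M)\le d$, let $\mult_d(M)$ be the $d$-dimensional Hilbert--Samuel multiplicity of $\gr M$ at $\fn$. It depends only on the characteristic cycle, and so is additive in short exact sequences. The following proof adapts a standard argument for the existence of $b$-functions, cf.~\cite{Ka78,MN}.

\begin{Lem}\label{lem:localize}
Let $M$ be a finitely generated $\bar A$-module with $\dim\Ch(M)\le d$, and let $g\in\bar R$. The finitely generated submodules of $M_g$ have characteristic varieties of dimension at most $d$, and $\mult_d$ is bounded on them.
\end{Lem}

\begin{proof}
Let $u_1,\dots,u_r$ generate $M$ and put $c=t+n-d$. The modules $M^{(k)}=\sum_l\bar Ag^{-k}u_l$ increase and exhaust $M_g$. For an indeterminate $\sigma$, let
\[
 P=\sum\nolimits_l\bar A[\sigma]\,g^\sigma u_l\subseteq g^\sigma M_g[\sigma],\qquad P'=P\otimes_{\QQ[\sigma]}\QQ(\sigma).
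\]
Lemma~\ref{lem:regular} applies to $\bar A\otimes_\QQ\QQ(\sigma)$. Away from $g=0$, the set $\Ch(P')$ is the base change of $\Ch(M)$. So the quotient of $P'$ by its largest submodule of codimension at least $c$ is $g$-torsion. That submodule therefore contains all $g^{\sigma+k}u_l$ for some $k$. The substitution $\sigma\mapsto\sigma+k$ embeds $P'$ semilinearly in it, whence $\codim P'\ge c$.

Let $Q=\gr P$ for a good filtration, with $\sigma$ in degree zero. A minimal prime of the support of $Q$ either contains a nonzero element of $\QQ[\sigma]$, or contains none and has height at least $c$. So for almost all integers $k$, the $\gr\bar A$-module $Q/(\sigma+k)Q$ has codimension at least $c$.

By generic freeness, $\bigoplus_a\fn^aQ/\fn^{a+1}Q$ becomes free over $\kappa[\sigma]$ after inverting one nonzero polynomial. Hence the Hilbert--Samuel function of $Q/(\sigma+k)Q$ is the same for almost all $k$. Finally, $M^{(k)}$ is a quotient of $P/(\sigma+k)P$, so $\gr M^{(k)}$ is a quotient of $Q/(\sigma+k)Q$.
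\end{proof}

For a quasi-coherent complex $\cG$ write $\RG_x\cG=\RG_{\fm_x}(\cG_x)$, and denote its cohomology by $H^j_x(\cG)$.

\begin{Cor}\label{cor:localcoh}
Let $\cF$ be a coherent module. Every finitely generated submodule $N$ of $H^j_x(\cF)$ satisfies $\epsilon(N)\le\delta_x(\cF)$.
\end{Cor}

\begin{proof}
Consider the $I$-torsion $\hat A$-modules whose finitely generated submodules have $\epsilon\le\delta_x(\cF)$. This class is closed under subquotients, extensions and filtered colimits. By Lemma~\ref{lem:localize} it is closed under localization, and hence under $H^p_\fm$. It contains $H^q_I(\hat F)$, by \eqref{eq:localcoh} and Lemma~\ref{lem:tor}. Now use the spectral sequence $H^p_\fm(H^q_I(\hat F))\Rightarrow H^{p+q}_x(\cF)$.
\end{proof}

The ring $\hat A$ need not be flat over $\hat R$, so the next statement requires an argument.

\begin{Lem}\label{lem:extloc}
For $g\in\hat R$ and any $\hat A$-module $T$ one has $\Ext^j_{\hat A}(\bar A,T)_g\cong\Ext^j_{\hat A}(\bar A,T_g)$.
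\end{Lem}

\begin{proof}
Regard $\bar A$ as an $(\hat A,\kk[g'])$-bimodule, with the variable $g'$ acting as right multiplication by $g$. It is finitely generated on the left, and $g-g'$ is locally nilpotent on it. Put $P_a=\kk[g,g']/(g-g')^a$, where $g$ is treated as a variable too. The bimodules $\hat A\otimes_{\kk[g]}P_a$ have the same two properties and are free on the left. Any bimodule with these properties is a quotient of a finite sum of them, and the kernel again has these properties. We get a resolution of $\bar A$, so $\Ext^j_{\hat A}(\bar A,T)$ is computed by a complex of finite sums of modules $\Hom_{\kk[g]}(P_a,T)$. The action of $g$ on $\Ext^j$ is induced by $g'$. On each term $g-g'$ is nilpotent, so inverting $g'$ is the same as inverting $g$ on $T$.
\end{proof}

\subsection{Leafwise holonomic modules}

Recall that $\delta(\cF)$ is the maximum of $\dim\cN-s(\cN)$ over the nonzero coherent quotients $\cN$ of $\cF$. We first show that a large component on a formal leaf comes from an algebraic quotient.

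\begin{Lem}\label{lem:algebraize}
Let $\cF$ be a coherent module and $m$ an integer. Let $Z\subseteq\Lambda$ be the projection of the union of the components of $\Ch(F_\Lambda)$ of dimension at least $t+m$. Let $z$ be a generic point of $Z$, with image $y\in X$. Then $\cF_y$ has a torsion quotient $N$ with $\epsilon(N)\ge m$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:regular}(ii), that union is $\Ch(M)$ for a quotient $M$ of $F_\Lambda$. Then $M_z$ is $\fm_z$-torsion, so the image $N$ of $\cF_y$ in $M_z$ is a torsion $\cD_y$-module. It generates $M_z$ over $\bar R_z$. A good filtration of $N$ therefore generates a good filtration of $M_z$ for which $\bar R_z\otimes\gr N\to\gr M_z$ is onto. Thus $\dim\Ch(N)\ge\dim\Ch(M)_z$. Some component of $\Ch(M)$ has its generic point over $z$, so \eqref{eq:height} gives $\dim\Ch(M)_z\ge m+t(y)$.
\end{proof}

\begin{Prop}\label{prop:defect}
For a coherent module $\cF$,
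\[
 \delta(\cF)=\max_{x\in X}\delta_x(\cF)=\max\{\epsilon(N):N\text{ a torsion quotient of a stalk of }\cF\}.
\]
In particular $\delta$ can be computed on an open cover, and it takes short exact sequences to maxima.
\end{Prop}

\begin{proof}
A torsion quotient $N$ of $\cF_x$ is a quotient of some $\hat F/I^a\hat F$, so $\epsilon(N)\le\delta_x(\cF)$ by Lemma~\ref{lem:AR}(ii). With Lemma~\ref{lem:algebraize} this proves the second equality. Moreover $N$ is the stalk of a coherent quotient $\cN$ of $\cF$ supported on $\bar x$, namely the image of $\cF$ in the direct image of $N$. If $N\neq0$, then $\dim\cN-s(\cN)\ge\epsilon(N)$ by \eqref{eq:generic}.

Conversely, let $\cN$ be a nonzero quotient of $\cF$, of dimension $d$. Let $\cN'$ be its quotient by the largest submodule of dimension less than $d$. By (D2), the source of
\[
 H^0(\DD\tau_{>-d}\DD\cN')\to\cN'
\]
has dimension less than $d$, so the map is zero. It is an isomorphism on any open set where $\cN'$ has dimension less than $d$. Hence $\cN'$ has dimension $d$ on every open set meeting its support. At a generic point $x$ of this support, $\epsilon(\cN'_x)=d-s(x)\ge d-s(\cN)$.

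The statement on exact sequences follows from Lemma~\ref{lem:AR}(ii).
\end{proof}

The last condition below extends Bernstein's criterion \cite[Theorem~3.3.1]{HTT}. We deduce it from the finiteness of the socles of local cohomology, as in Lyubeznik's work \cite{Ly}.

\begin{Prop}\label{prop:holonomic}
For a coherent module $\cF$ the following are equivalent.
\begin{enumerate}
\item $\dim\cN=s(\cN)$ for every nonzero coherent quotient $\cN$ of $\cF$.
\item The same holds for every nonzero coherent subquotient.
\item The restriction of $\cF$ to the formal leaf of every point is holonomic.
\item $\Tor_j^{\cO_{X,x}}(\kappa(x),\cF_x)$ is finite-dimensional over $\kappa(x)$ for all $x\in X$ and all $j$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Corollary~\ref{cor:bernstein} and Proposition~\ref{prop:defect}, each of (i)--(iii) says that $\delta(\cF)\le0$. To treat (iv) we make two observations about $\bar A$-modules.

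(a) Let $T$ be a torsion $\bar A$-module. Kashiwara's equivalence, applied to the $e_i$ and $f_i$ of Lemma~\ref{lem:leaf}, gives $T=\bigoplus_\alpha e^\alpha\soc T$. So $\Tor_q^{\bar R}(\kappa,T)$ is $\soc T$ for $q=t$ and is zero otherwise. If $T$ is finitely generated and $\soc T$ is finite-dimensional, then $T$ is holonomic. Indeed, the $a$-th step of a good filtration is killed by $\fm^{a+a_0}$ for a constant $a_0$, and so has length $O(a^t)$.

(b) If $M$ is holonomic, then all $\Tor_q^{\bar R}(\kappa,M)$ are finite-dimensional. To see this, note that $\kappa\Lot M=\kappa\Lot\RG_\fm M$, so $\Tor_q(\kappa,M)=\soc H^{t-q}_\fm(M)$ by (a). By Lemma~\ref{lem:localize}, the finitely generated submodules of $H^{t-q}_\fm(M)$ are holonomic with bounded $\mult_t$. By Lemma~\ref{lem:socle}, this bounds the dimension of the socle.

Now set $M_j=\Tor_j^{\hat R}(\bar R,\hat F)$, so that $M_0=F_\Lambda$. By Lemma~\ref{lem:tor}, $\Ch(M_j)\subseteq\Ch(M_0)$. There is a spectral sequence
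\[
 E^2_{qj}=\Tor_q^{\bar R}(\kappa,M_j)\Longrightarrow\Tor_{q+j}^{\cO_{X,x}}(\kappa,\cF_x).
\]
So (iii) implies (iv), by (b).

Suppose that (iii) fails, and choose $x$ with $\delta_x(\cF)>0$ and $\dim\bar x$ maximal. Apply Lemma~\ref{lem:algebraize} with $m=1$. Each point $y$ it produces specializes to $x$ and has $\delta_y(\cF)>0$, so $y=x$. Hence all components of $\Ch(M_0)$ of dimension greater than $t$ lie over the closed point of $\Lambda$. By Lemma~\ref{lem:regular}(ii), the quotient $T_j$ of $M_j$ by its largest holonomic submodule is then torsion for every $j$. By (a) and (b), $E^2_{qj}$ is finite-dimensional for $q\ne t$. As $T_0$ is not holonomic, $E^2_{t0}$ is infinite-dimensional. Therefore so is $\Tor_t(\kappa,\cF_x)$.
\end{proof}

\begin{Def}
A coherent module satisfying these conditions is \emph{leafwise holonomic}. A bounded coherent complex is leafwise holonomic if its cohomology modules are.
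\end{Def}

\begin{Rem}
If $\kk$ is uncountable, it suffices to check (iv) at closed points. Indeed, $X$, $\cL$ and $\cF$ descend to a countable subfield, every point of the descended scheme is the image of a closed point of $X$, and the dimensions in (iv) are invariant under this base change.
\end{Rem}

\section{The perverse t-structure}\label{sec:perverse}

Define full subcategories of $\Dqc(\cD)$, and likewise of $\Dqc(\cD^\op)$, by
\begin{align*}
 \pD^{\le m}&=\{\cG:H^j(\cG)_x=0\text{ for all }x\text{ and all }j>m-s(x)\},\\
 \pD^{\ge m}&=\{\cG:H^j_x(\cG)=0\text{ for all }x\text{ and all }j<m-s(x)\}.
\end{align*}
By Lemma~\ref{lem:monotone} and \cite[Lemma~3.4]{Ka04}, these are the categories that Kashiwara attaches to the families of supports $\Phi^j=\{Z:s\le-j\text{ on }Z\}$. They form a t-structure by \cite[Theorem~3.5]{Ka04}. We call the objects of its heart \emph{perverse}, and write $\tau^{\mathrm p}$ for its truncations. These need not preserve coherence.

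\begin{Thm}\label{thm:main}
Let $\cF\in\Dcoh(\cD)$.
\begin{enumerate}
\item If $\cF\in\bD^{\ge0}$, then $\DD\cF\in\pD^{\le0}$.
\item $\DD\cF\in\pD^{\ge m}$ if and only if $\delta(H^j\cF)\le-m-j$ for all $j$.
\item $\max_j\delta(H^j\DD\cF)=\max_j\delta(H^j\cF)$.
\end{enumerate}
In particular, the dual of a nonzero coherent module $\cF$ lies in perverse degrees between $-\delta(\cF)$ and $0$, and the degree $-\delta(\cF)$ occurs.
\end{Thm}

\begin{Thm}\label{thm:holonomic}
A coherent module is leafwise holonomic if and only if its dual is perverse. A coherent perverse complex is leafwise holonomic if and only if its dual is a module. Thus $\DD$ is an anti-equivalence between leafwise holonomic left modules and leafwise holonomic perverse complexes of right modules.
\end{Thm}

The proofs rest on three lemmas, in which $X=\Spec R$ is affine and the notation is that of Section~\ref{sec:setup}. The first gives the lower bound in Theorem~\ref{thm:main}(ii).

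\begin{Lem}\label{lem:lower}
For a coherent module $\cF$ one has $H^j_x(\DD\cF)=0$ for $j<-s(x)-\delta_x(\cF)$.
\end{Lem}

\begin{proof}
It suffices to show that $\Ext^j(N,\DD\cF_x)=0$ in this range for every finitely generated torsion right $A_x$-module $N$. Indeed, this group equals $\Ext^j(N,\RG_x\DD\cF)$, and one can take for $N$ a submodule of the lowest nonzero local cohomology module.

Put $C=\hat A\otimes_{A_x}\DD N[-s(x)]$. The cohomology of $\DD N$ is torsion, so it is unchanged by completion. By (D1), for every finitely generated $A_x$-module $G$,
\begin{equation}\label{eq:adjoint}
 \Ext^j_{\hat A}(\hat G,C)=\Ext^{j-s(x)}_{A_x^\op}(N,\DD G).
\end{equation}
By Lemma~\ref{lem:AR}(ii) and (iii), it is therefore enough to prove that
\begin{equation}\label{eq:goal}
 \RHom_{\hat A}(M,C)\in\bD^{\ge\codim M-n}
\end{equation}
for every finitely generated $\bar A$-module $M$. If $M$ is torsion, this follows from \eqref{eq:adjoint}, since $\DD M\in\bD^{\ge-s(x)-\epsilon(M)}$ by (D2) and \eqref{eq:generic}.

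Let $C'=\RHom_{\hat A}(\bar A,C)$, so that the complex in \eqref{eq:goal} is $M^*\Lot_{\bar A}C'$. By Lemma~\ref{lem:extloc}, $C'$ has torsion cohomology. We claim that
\[
 P\Lot_{\bar A}C'\in\bD^{\ge-n}\quad\text{for every right $\bar A$-module }P.
\]
If $P$ is finitely generated and torsion, this complex is $\RHom_{\bar A}(P^*,C')$, and $H^q(P^*)$ is torsion of codimension at least $q$. So the claim follows from the known case of \eqref{eq:goal}. It extends to all torsion modules by filtered colimits. For arbitrary $P$ and $g\in\fm$ we have $P_g\Lot C'=P\Lot C'_g=0$. Hence $P\Lot C'=\RG_\fm P\Lot C'$. As $\RG_\fm P$ has torsion cohomology in nonnegative degrees, the claim follows.

Since $M^*\in\bD^{\ge\codim M}$, the claim implies \eqref{eq:goal}.
\end{proof}

For the converse we detect the defect by injective modules. Let $i$ be an integer. An \emph{$i$-test module} is an injective $I$-torsion $\hat A$-module $J$, for some point $x$, that has no nonzero finitely generated submodule with $\epsilon\le i$. By flatness, $J$ is also injective over $A$. For a finitely generated $A$-module $F$,
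\begin{equation}\label{eq:test}
 \delta(F)>i\quad\Longrightarrow\quad\Hom_A(F,J)\ne0\text{ for some $i$-test module }J.
\end{equation}
To see this, choose $x$ with $\delta_x(F)>i$, divide $F_\Lambda$ by its largest submodule with $\epsilon\le i$, and take the injective hull over $\hat A$. It is $I$-torsion by Lemma~\ref{lem:AR}(iii).

In the next two lemmas the subscript $y$ denotes localization at the set $\Sigma$ of elements of $R$ that do not vanish at $y$.

\begin{Lem}\label{lem:test}
Let $J$ be an $i$-test module and $y\in X$. Let $H$ be a finitely generated $A$-module supported on $\bar y$, with $\epsilon(H_y)\le i$. Then $\RHom_A(H,J_y)=0$.
\end{Lem}

\begin{proof}
This complex is $\RHom_{\hat A}(\hat H,J_y)$. By Lemma~\ref{lem:AR}(iii) it suffices to show that $\RHom_{\hat A}(M,J_y)=0$ for $M=I^a\hat H/I^{a+1}\hat H$. We have
\[
 \Ch(M)\subseteq\Ch(H_\Lambda)\subseteq\Lambda\times_X\Ch(H).
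\]
If the generic point of a component $W$ of $\Ch(M)$ lies over $y$, then $\dim W-t\le\epsilon(H_y)\le i$ by \eqref{eq:height}. On every other component some element of $\Sigma$ vanishes. By Lemma~\ref{lem:regular}(ii), the largest submodule of $M$ with $\epsilon\le i$ has the same localization as $M$. So we may assume that $\epsilon(M)\le i$.

The $\bar A$-module $\bar J=\Hom_{\hat A}(\bar A,J)$ is injective, and $\RHom_{\hat A}(\bar A,J_y)=\bar J_y$ by Lemma~\ref{lem:extloc}. Hence
\[
 \RHom_{\hat A}(M,J_y)=M^*\Lot_{\bar A}\bar J_y=(M^*)_y\Lot_{\bar A}\bar J.
\]
By Lemmas~\ref{lem:regular}(i) and~\ref{lem:localize}, the cohomology modules of $(M^*)_y$ are filtered colimits of finitely generated modules $P$ with $\epsilon(P)\le i$. For these, $P\Lot_{\bar A}\bar J=\Hom_{\bar A}(P^*,\bar J)$ is zero, because the cohomology of $P^*$ has $\epsilon\le i$.
\end{proof}

\begin{Lem}\label{lem:Psi}
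Let $J$ be an $i$-test module. Set $Y=\Hom_A(\cR,J)$, and $\Psi(G)=G\Lot_AY$ for $G\in\bD^b(A^\op)$.
\begin{enumerate}
\item If $G$ has finitely generated cohomology, then naturally $\Psi(G)\cong\Hom_A(\DD G,J)$.
\item If $G\in\pD^{\ge-i}$, then $\Psi(G)\in\bD^{>0}$.
\item If $G$ is a finitely generated module with $\delta(G)\le i$, then $\Psi(G)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), resolve $G$ by finite free modules. The two complexes then agree term by term. It follows from (i) and (D2) that $Y$ has finite flat dimension, and hence so does $Y_y$. Taking $G=\cR$ shows that the evaluation $\cR\Lot_AY\to J$ is an isomorphism. By (D3), $\cR\Lot_AY_y\cong J_y$.

Let $N$ be a finitely generated right module supported on $\bar y$. Since $Y_y$ has finite flat dimension,
\[
 \Psi(N_y)=N\Lot_AY_y=\RHom_A(\DD N,\cR)\Lot_AY_y=\RHom_A(\DD N,J_y).
\]
By (D2) and \eqref{eq:generic}, $\epsilon(H^j(\DD N)_y)\le i$ for $j\ge-s(y)-i$. So Lemma~\ref{lem:test} gives
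\[
 \Psi(N_y)=\RHom_A(\tau_{<-s(y)-i}\DD N,\,J_y).
\]
This complex lies in $\bD^{>s(y)+i}$. It is zero if $\epsilon(N_y)\le i$, because the truncation then vanishes at $y$ by (D2). Every torsion $A_y$-module is a filtered union of modules $N_y$. Hence $\Psi(\RG_yG)\in\bD^{>0}$ in case (ii), and $\Psi(\RG_yG)=0$ in case (iii), by Corollary~\ref{cor:localcoh}.

Finally, the filtration by dimension of support expresses $G$ as a finite extension of the complexes $\bigoplus_{\dim\bar y=d}\RG_yG$, and $\Psi$ commutes with direct sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All statements are local, so let $X$ be affine. For (i) we may take $\cF$ to be a module. If $H^j(\DD\cF)_x\ne0$, then $s(x)\le\dim H^j(\DD\cF)\le-j$, by Corollary~\ref{cor:bernstein} and (D2).

The complex $\DD\cF$ is a finite extension of the complexes $\DD(H^j\cF)[j]$. So the ``if'' part of (ii) follows from Lemma~\ref{lem:lower} and Proposition~\ref{prop:defect}. Conversely, let $\DD\cF\in\pD^{\ge m}$ and set $i=-m-j$. Then $\DD(\cF[j])\in\pD^{\ge-i}$. By Lemma~\ref{lem:Psi}(i) and (ii), every $i$-test module satisfies
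\[
 \Hom_A(H^j\cF,J)=H^0\Psi(\DD(\cF[j]))=0.
\]
So $\delta(H^j\cF)\le i$ by \eqref{eq:test}.

For (iii), biduality and d\'evissage reduce us to showing that a module $G$, say a right module, with $\delta(G)\le i$ has $\delta(H^j\DD G)\le i$ for all $j$. By Lemma~\ref{lem:Psi}(i) and (iii), $\Hom_A(H^j\DD G,J)=0$ for every $i$-test module $J$. Apply \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holonomic}]
The first statement follows from Theorem~\ref{thm:main}(i) and (ii). Let $\cG$ be coherent and perverse, and set $\cF=\DD\cG$. If $\cF$ is a module, it is leafwise holonomic by the first statement, and so is $\cG$ by Theorem~\ref{thm:main}(iii). If $\cG$ is leafwise holonomic, then so is $\cF$, and each $\DD(H^j\cF)$ is perverse. Hence $\DD(H^j\cF)$ is the perverse cohomology of $\cG$ in degree $-j$, which vanishes for $j\ne0$.
\end{proof}

\begin{Rem}\label{rem:scope}
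Rigid duality commutes with restriction of scalars along a surjection of differential algebras, by the existence of the rigid trace \cite{YZ06}. So both theorems hold for modules over any quotient of $U(\cL)$. An example is the algebra generated by $\cO_X$ and the vector fields tangent to an arbitrary closed subscheme.

Generation in order one cannot be dropped. View $U(\mathfrak{sl}_2)$ as a differential algebra over $\kk[e]$, with $h$ of order one and $f$ of order two. The trivial module and a Verma module are both supported at $e=0$ and have finite-dimensional derived fibres. Their dimensions are $0$ and $1$, so their duals begin in different degrees. No perversity on $\Spec\kk[e]$ makes both duals perverse.
\end{Rem}

\section{Two filtrations}\label{sec:filtrations}

Let $\cF$ be a coherent module. A local section $u$ is a morphism $\cD\to\cF$, and has a dual $\DD u\colon\DD\cF\to\cR$.

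\begin{Def}
The \emph{Gabber filtration} $G_i\cF$ consists of the local sections $u$ with $\delta(\cD u)\le i$. The \emph{Sato--Kashiwara filtration} $S_i\cF$ is the image of
\[
 H^0(\DD\tau^{\mathrm p}_{\ge-i}\DD\cF)\to H^0(\DD\DD\cF)=\cF.
\]
Equivalently, it consists of the $u$ for which $\DD u$ locally factors through $\DD\cF\to\tau^{\mathrm p}_{\ge-i}\DD\cF$.
\end{Def}

Both are sheaves of $\cD$-submodules, but they are not required to be quasi-coherent. By Proposition~\ref{prop:defect}, the largest coherent submodule of $G_i\cF$ is the largest submodule of $\cF$ of defect at most $i$. The formula for $S_i$ is that of \cite[Section~5]{KT}, where the perverse truncations of $\DD\cF$ are assumed to be coherent. In that case $S_i\cF$ is coherent.

\begin{Thm}\label{thm:filtrations}
For every coherent module $\cF$ and every $i$ one has $G_i\cF=S_i\cF$.
\end{Thm}

\begin{proof}
We work on an affine open set, with a section $u$. If $\delta(\cD u)\le i$, then $\DD(\cD u)\in\pD^{\ge-i}$ by Theorem~\ref{thm:main}. So $\DD\cF\to\DD(\cD u)$ factors through $\tau^{\mathrm p}_{\ge-i}\DD\cF$, and hence so does $\DD u$.

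Conversely, suppose that $\DD u$ factors through an object of $\pD^{\ge-i}$, and let $J$ be an $i$-test module. By Lemma~\ref{lem:Psi}(i), the map $H^0\Psi(\DD u)\colon\Hom_A(\cF,J)\to J$ is evaluation at $u$. By Lemma~\ref{lem:Psi}(ii) it is zero. As $J$ is injective, $\Hom_A(Au,J)=0$. So $\delta(\cD u)\le i$ by \eqref{eq:test}.
\end{proof}

\section{Logarithmic D-modules}\label{sec:log}

Let $X$ now be a smooth idealized log scheme as in \cite{KT}, of logarithmic dimension $n$, and let $\cL=\cT_X$ be its log tangent sheaf. Then $\cD$ is the sheaf of logarithmic differential operators, and characteristic varieties lie in the log cotangent bundle $T^*X$. By a \emph{stratum} we mean a connected component $S$, with its reduced structure, of a locus where $\overline M^{\mathrm{gp}}_X$ has constant rank. This rank is $n-\dim S$.

We recall the local description from \cite[Section~3.1]{KT}. \'Etale locally near a closed point of $S$, there is a strict \'etale map
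\begin{equation}\label{eq:chart}
 X\to\bA^r\times\Spec\kk[P]/\langle K\rangle,
\end{equation}
where $P$ is a sharp, fine and saturated monoid, $K$ is an ideal, and $S$ is the preimage of $\bA^r\times\{0\}$. Write $y_i$ for the coordinates of $\bA^r$ and $\chi^p$ for the monomials. For a basis $p_j$ of $P^{\mathrm{gp}}$, the forms $dy_i$ and $d\log\chi^{p_j}$ are dual to a commuting basis $e_1,\dots,e_n$ of $\cT_X$. The ordinary cotangent bundle $T^*\underline S$ is the subbundle of $T^*X|_S$ on which the \emph{residues}, the coefficients of the $d\log\chi^{p_j}$, vanish.

\subsection{The defect on a log scheme}

The ideal $I_S$ of $\overline S$ is stable, and $\cT_X$ spans the tangent spaces of $S$. So $s(x)=\dim S$ for $x\in S$. It follows that the log perverse t-structure of \cite{KT} is ours shifted by $n$. Their duality is $\DD^{\mathrm{Ve}}\cF=\DD\cF[-n]\otimes\omega_X^\vee$, so $\DD^{\mathrm{Ve}}\cF$ is log perverse exactly when $\DD\cF$ is perverse. Write $\cF_S=\cO_S\otimes_{\cO_X}\cF$ for the underived restriction.

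\begin{Prop}\label{prop:logdefect}
For a coherent module, $\delta(\cF)=\max_S(\dim\Ch(\cF_S)-\dim S)$.
\end{Prop}

\begin{proof}
On an open set in which $S$ is closed, $\cF_S$ is a quotient of $\cF$. This gives one inequality. Conversely, a torsion quotient $N$ of $\cF_x$, for $x\in S$, is a quotient of some $(\cF/I_S^a\cF)_x$. By \eqref{eq:generic} and Lemma~\ref{lem:AR}(ii), $\dim S+\epsilon(N)\le\dim\Ch(\cF_S)$. Now use Proposition~\ref{prop:defect}.
\end{proof}

By comparison, $\cF$ is \emph{holonomic} in the sense of \cite{KT} if $\dim\Ch(\cF)|_S\le\dim S$ for all $S$. One always has $\Ch(\cF_S)\subseteq\Ch(\cF)|_S$, so holonomic modules are leafwise holonomic. The reverse inclusion is asserted in \cite[Lemma~3.17(i)]{KT}, but it can fail.

\begin{Ex}\label{ex:irregular}
On the log line let $u=z\theta+1$ and $\cF=\cD/\cD u$. Then $\gr\cF=\kk[z,\xi]/(z\xi)$, so $\Ch(\cF)$ contains the fibre over the origin and $\cF$ is not holonomic. But $u\equiv1$ modulo $z\cD=\cD z$. Hence $\cF/z\cF=0$, and $\cF$ is leafwise holonomic.

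One can also check the dual directly. Up to a change of side and a twist, $\DD^{\mathrm{Ve}}\cF$ is $\cD/u\cD$ in degree zero. As $\cD$ is a domain and $u\equiv1$, the function $z$ acts bijectively on this module. So its local cohomology at the origin vanishes, and it is log perverse. This contradicts \cite[Theorem~4.6]{KT}. Since $S_0\cF=\cF$, it also contradicts \cite[Theorem~5.8]{KT}, where the Gabber filtration is defined by logarithmic dimension.
\end{Ex}

\subsection{Fuchsian modules}

We call a coherent module \emph{Fuchsian} if $\Ch(\cF)|_S\subseteq T^*\underline S$ for every stratum $S$. This is exactly the missing condition.

\begin{Thm}\label{thm:log}
A coherent logarithmic D-module is holonomic in the sense of \cite{KT} if and only if it is Fuchsian and its dual is log perverse.
\end{Thm}

By Theorem~\ref{thm:holonomic} and Proposition~\ref{prop:logdefect}, this follows from the next two lemmas. Both use Gabber's theorem \cite{Ga}, in the following form. Let a $\QQ$-algebra have an exhaustive $\mathbb Z$-filtration with commutative noetherian associated graded ring, and let $M$ be a filtered module with $\gr M$ finitely generated. Then the radical of the annihilator of $\gr M$ is closed under the Poisson bracket.

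\begin{Lem}
A holonomic module is Fuchsian.
\end{Lem}

\begin{proof}
Work in a chart \eqref{eq:chart}. Let $Z$ be a component of $\Ch(\cF)$ and $w\in Z|_S$ a closed point. The generic point of $Z$ lies over a stratum $T$, which corresponds to a face $P'$ of $P$. Choose the basis so that $p_1,\dots,p_q$ is a basis of $P'^{\mathrm{gp}}$. Then $\dim T=r+q$ and $T^*X|_T=T^*\underline T\times\bA^{n-r-q}$, and the coordinates on the second factor are Poisson central.

By Gabber's theorem, the general fibre of $Z|_T$ over its image in the second factor is coisotropic in $T^*\underline T$. It therefore has dimension at least $\dim T$. Since $\dim Z\le\dim T$, the image is a point, and this point is $0$ because $Z$ is conic. So $Z|_T$ is a conic Lagrangian subvariety of $T^*\underline T$. If $q=0$ we are done. In general, the tautological form
\[
 \alpha=\sum_i\eta_i\,dy_i+\sum_{j\le q}\xi_j\,d\log\chi^{p_j}
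\]
pulls back to zero on every smooth curve mapping to $Z|_T$.

The fibre $Z|_S$ of $Z\to\Spec\kk[P']$ has dimension at most $r=\dim Z-q$. So this map is dominant, and equidimensional at $w$. The target is normal, so the map is universally open at $w$ by Chevalley's criterion \cite[14.4.4]{EGA}. Let $\nu\colon P'\to\mathbb N$ be a homomorphism with $\nu^{-1}(0)=0$, and pull back along the corresponding curve $\bA^1\to\Spec\kk[P']$. We find a smooth pointed curve mapping to $(Z,w)$, generically to $Z|_T$, on which $\chi^p$ vanishes to order $l\nu(p)$ for some $l>0$ and all $p\in P'$. The residue of $\alpha$ on this curve is $l\sum_j\nu(p_j)\xi_j(w)$, and it must vanish. Such $\nu$ span the dual of $P'^{\mathrm{gp}}$, so all $\xi_j(w)$ are zero.
\end{proof}

For the converse we interpolate between the order filtration and the filtration by order of vanishing, as in Laurent's theory of slopes \cite{La}. The finiteness argument in Step~1 is the usual one for Gr\"obner fans, cf.~\cite{ACG}.

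\begin{Lem}
If $\Ch(\cF)|_S\subseteq T^*\underline S$, then $\Ch(\cF_S)=\Ch(\cF)|_S$.
\end{Lem}

\begin{proof}
Both sides commute with strict \'etale pullback, and by Lemma~\ref{lem:AR}(ii) both take short exact sequences to unions. So let $X=\Spec R$ have a chart \eqref{eq:chart}, and let $\cF=A/J$ for a left ideal $J$.

Choose $\nu\colon P\to\mathbb N$ with $\nu^{-1}(0)=0$. Let $I_a\subseteq R$ be the stable ideal generated by the $\chi^p$ with $\nu(p)\ge a$, so that $I_1=I_S$. Let $\theta$ be the log vector field that takes the value $\nu(p)$ on $d\log\chi^p$ and zero on the $dy_i$. It acts on $I_a/I_{a+1}$ as multiplication by $a$. Its symbol vanishes on $\Ch(\cF)|_S$ by assumption. For real numbers $\lambda\ge0$ and $c$, put
\[
 A^\lambda_c=\sum_{b-\lambda a\le c}I_aA_{\le b},
\]
where $A_{\le b}$ is the order filtration. Then $A^\lambda_cA^\lambda_{c'}\subseteq A^\lambda_{c+c'}$ and $[A^\lambda_c,A^\lambda_{c'}]\subseteq A^\lambda_{c+c'-1}$.

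Fix a closed point $w\in T^*X|_S$ outside $\Ch(\cF_S)$. Let $E$ be the set of $\lambda\ge0$ for which there are an integer $b$ and $u\in J\cap A^\lambda_b$ such that the symbol of order $b$ of $u\bmod I_1A$ is nonzero at $w$. By the choice of $w$, this set is nonempty, and it is closed upwards. We must show that $0\in E$, since this gives $w\notin\Ch(\cF)$.

\emph{Step 1: $\lambda_0=\inf E$ is rational and lies in $E$.}
Choose algebra generators $z_i$ of $R$ with weights $a_i$ as follows: take any finite generating set with weight zero, and add the $\chi^p$ with weight $\nu(p)$ for generators $p$ of $P$. Write $a(\alpha)=\sum a_i\alpha_i$. Let $B=\kk[z,\xi_1,\dots,\xi_n]$ be the polynomial ring, and define a linear map $\pi\colon B\to A$ by $z^\alpha\xi^\beta\mapsto z^\alpha e^\beta$. Give this monomial the $\lambda$-weight $|\beta|-\lambda a(\alpha)$. Then $A^\lambda_c$ is spanned by the images of the monomials of $\lambda$-weight at most $c$. Let $\ini_\lambda Q$ be the part of $Q$ of highest $\lambda$-weight, and put $\tilde J=\pi^{-1}(J)$. The $z_i$ of positive weight vanish at $w$, so
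\begin{equation}\label{eq:E}
 \lambda\in E\quad\Longleftrightarrow\quad(\ini_\lambda Q)(w)\ne0\text{ for some }Q\in\tilde J.
\end{equation}

Lift $e_j$ to a derivation $\tilde e_j$ of $\kk[z]$ that sends each $z_i$ of positive weight to a scalar multiple of itself. Then $\tilde J$ is stable under the $z_i$ and the operators $\xi_j+\tilde e_j$, and $\ini_\lambda((\xi_j+\tilde e_j)Q)=\xi_j\ini_\lambda Q$. Give the $z_i$ degree one, and the $\xi_j$ a positive degree exceeding the degrees of all $\tilde e_j(z_i)$. Let $H_{\lambda,d}$ be the span of the $\ini_\lambda Q$ for $Q\in\tilde J\cap B_{\le d}$. Then $H_\lambda=\bigoplus_dH_{\lambda,d}$ is an ideal of the noetherian ring $\bigoplus_dB_{\le d}$, and $\dim H_{\lambda,d}=\dim(\tilde J\cap B_{\le d})$ does not depend on $\lambda$.

The same holds for the ideal $H_+$ defined by $\ini_+Q$, the value of $\ini_\lambda Q$ for $\lambda$ slightly larger than $\lambda_0$. Choose finitely many generators $\ini_+Q_l$ of $H_+$. For $\lambda$ in some interval $(\lambda_0,\lambda_1)$ we have $\ini_\lambda Q_l=\ini_+Q_l$ for all $l$. So $H_+\subseteq H_\lambda$, and the two are equal by dimension. By \eqref{eq:E}, some $\ini_+Q_l$ is nonzero at $w$. Let $b$ be the highest $\xi$-degree among the terms of this $Q_l$ with $a(\alpha)=0$. The set of $\lambda\geq0$ with $(\ini_\lambda Q_l)(w)\ne0$ is cut out by the finitely many inequalities $|\beta|-\lambda a(\alpha)\le b$, one for each term of $Q_l$. It is a closed half-line with rational endpoint, it lies in $E$, and it contains $(\lambda_0,\lambda_1)$. This proves Step~1.

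\emph{Step 2: $\lambda_0=0$.}
Suppose that $\lambda=\lambda_0>0$. The ring $G=\bigoplus_{c\in\mathbb Z}A^\lambda_c/A^\lambda_{c-1}$ is commutative. It is finitely generated by Gordan's lemma, because $\lambda$ is rational. An element of $A^\lambda_{c'}$ with $c'<c$ has nilpotent class in $G_c$. Let $\mathfrak r\subseteq G$ be the radical of $\gr J$.

The symbol of $\theta$ vanishes on $\Ch(\cF)|_S$. So for some $N$, the ideal $J$ contains an element of $\theta^N+A_{\le N-1}+I_1A_{\le N}$. Since $\lambda>0$, the error term has nilpotent class in $G_N$. Hence the class of $\theta$ in $G_1$ lies in $\mathfrak r$. By Gabber's theorem, $[\theta,-]$ therefore induces a derivation of $G/\mathfrak r$. It multiplies the class of $z^\alpha e^\beta$ by $a(\alpha)$.

Take $Q\in\tilde J$ with $(\ini_\lambda Q)(w)\ne0$, of $\lambda$-weight $b$. Let $Q_0$ be the sum of its terms with $a(\alpha)=0$, and put $u_0=\pi(Q_0)\in A_{\le b}$. The class of $\pi(Q)$ in degree $b$ of $G/\mathfrak r$ is zero, and hence so is its component of eigenvalue zero, the class of $u_0$. Thus $u_0^l+v\in J$ for some $l\geq1$ and some $v\in A^\lambda_{lb-1}$. For $\lambda'$ slightly smaller than $\lambda$, this element lies in $A^{\lambda'}_{lb}$. Modulo $I_1A$, its symbol of order $lb$ takes the value $(\ini_\lambda Q)(w)^l\ne0$ at $w$. So $\lambda'\in E$, a contradiction.
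\end{proof}

\end{document}
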